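\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{propositionA}[theoremA]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\dlog}{dlog}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\tX}{\widetilde X}
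\newcommand{\tY}{\widetilde Y}
\newcommand{\tZ}{\widetilde Z}
\newcommand{\db}{\bar\partial}

\begin{document}

\title{Integrable connections and quasi-homogeneous surface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{Connections on a surface singularity}

Let $X$ be a normal complex surface singularity with local ring $R$, and let $M$ be a reflexive (equivalently, maximal Cohen--Macaulay) $R$-module. A connection on $M$ is an $R$-linear map $\Der_\C(R)\to\End_\C(M)$ satisfying the Leibniz rule. This amounts to a holomorphic connection on the vector bundle that $M$ defines away from the singular point. We call $M$ \emph{flat} if it has an integrable connection, that is, if it comes from a representation of the fundamental group of the link.

On compact manifolds, the question whether a bundle with a holomorphic connection also has an integrable one goes back to Atiyah (\cite{Ati57}). This article deals with the local question: on which singularities is every reflexive module with a connection flat?

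\subsection{Earlier work on flat modules}

All reflexive modules are flat on quotient singularities (see \cite{EG06}), on simple elliptic singularities (Kahn, \cite{Kah88}) and on their quotients (Gustavsen--Ile, \cite{GI10}). These singularities are log canonical. Non-flat modules of rank one were exhibited by Dan and Romano-Vel\'azquez (\cite{DR22}), and N\'emethi and Romano-Vel\'azquez determined the flat modules of rank one on minimally elliptic singularities (\cite{NR23}). These results concern integrable connections only.

The gap between the two notions was studied by Eriksen and Gustavsen (\cite{EG08}). They observe that there is none on curves. To a module of rank one with a connection they attach a class in Lie--Rinehart cohomology that vanishes exactly when the module is flat, and they compute this cohomology for quasi-homogeneous surfaces in $\C^3$. We know of no earlier example of a reflexive module on a normal surface singularity, of any rank, that has a connection and is not flat.

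\subsection{Our results}

We answer the question for all singularities that are not log canonical. Recall that $X$ is \emph{quasi-homogeneous} if it can be defined by weighted homogeneous equations with positive weights.

\begin{theoremA}[Theorem \ref{thm:main}]\label{thmA}
Let $X$ be a normal surface singularity which is not log canonical. Every reflexive module with a connection on $X$ is flat if and only if $X$ is quasi-homogeneous.
\end{theoremA}

This can also be read as a characterization of quasi-homogeneity. Those of Saito (\cite{Sai71}) and Wahl (\cite{Wah85}) apply to hypersurfaces and to Gorenstein surface singularities respectively. Here nothing is assumed on the canonical module.

A module with a connection has a Cheeger--Simons invariant $\cs(M)\in\C/\Q$ which does not depend on the connection. On flat modules it takes countably many values. In general it is not rigid:

\begin{theoremA}[Theorem \ref{thm:cs}]\label{thmB}
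Assume that $X$ is not log canonical and has no good resolution with a star-shaped graph. Then every element of $\C/\Q$ is the Cheeger--Simons invariant of a module with a connection on $X$. Some of these modules remain non-flat on every finite cover that is \'etale away from the singular point.
\end{theoremA}

The hypothesis involves only the resolution graph, and it holds for many rational singularities. The modules in the two theorems may have large rank, but there are also explicit examples of rank one.

\begin{propositionA}[Proposition \ref{prop:example}]\label{propC}
Let $\Gamma$ be a cocompact Fuchsian group, acting diagonally on the product $\mathbb H\times\mathbb H$ of two upper half planes. On the singularity obtained by contracting the diagonal of $(\mathbb H\times\mathbb H)/\Gamma$, the factor of automorphy $\left(\frac{cz+d}{cw+d}\right)^t$ defines, for every $t\in\C^*$, a module of rank one that has a connection and is not flat.
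\end{propositionA}

The only singularities for which we do not decide the question are the cusps and their quotients (\S\ref{sub:lc}).

\subsection{Content}

In \S\ref{sec:generalities} we use a stack of roots to replace $X$ by a finite cover $Y$ whose exceptional curves all have genus at least $2$. Our modules are built on $Y$ and then pushed forward to $X$.

A direct summand of a flat module need not be flat (Remark \ref{rem:summand}), so we need obstructions to flatness that survive the push-forward. Two such obstructions are given in \S\ref{sec:obstructions}. Both rest on the vanishing of holomorphic $3$-forms on a surface.

Theorems \ref{thmA} and \ref{thmB} are proved in \S\ref{sec:characterization}. The `if' direction of Theorem \ref{thmA} is a short combination of classical arguments. For the converse we construct polar parts of $1$-forms that do not come from a global form. They are produced either by a node of the exceptional divisor of $Y$, or by an obstruction to linearizing the neighbourhood of a smooth exceptional curve.

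The last section (\S\ref{sec:examples}) contains the example of rank one and a comment on the log canonical case.

\subsection{Conventions}

\subsubsection{Singularities and modules}

We work in the complex analytic category. A singularity is a normal surface germ $(X,o)$. We represent it by its intersection with a small open ball, which we shrink when needed, and write $U$ or $U_X$ for $X\setminus\{o\}$. A \emph{module} is a reflexive coherent $\cO_X$-module. It is determined by the vector bundle it induces on $U$.

\subsubsection{Covers}

A \emph{cover} $f:Y\to X$ is a finite morphism of singularities that is \'etale over $U$. Covers correspond to subgroups of finite index in $\pi_1(U)$. We write $f^*$ for the reflexive pull-back. Both $f^*$ and $f_*$ carry connections to connections, and integrable ones to integrable ones.

\subsubsection{Resolutions}\label{ssub:resolutions}

A resolution $\pi:\tX\to X$ is \emph{good} if its reduced exceptional divisor $E=\sum E_i$ has strict normal crossings. The following standard facts are used freely.
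\begin{itemize}
\item The surface $\tX$ retracts by deformation onto $E$, and the matrix $(E_i\cdot E_j)$ is negative definite.
\item For $\mathcal F$ coherent, $H^1(\tX,\mathcal F)=(R^1\pi_*\mathcal F)_o$ has finite dimension and $H^2(\tX,\mathcal F)=0$.
\item The bundles on $U$ that come from modules are the restrictions of vector bundles on $\tX$.
\item A section over $U$ of a vector bundle on $\tX$ is meromorphic along $E$.
\item A section defined outside a compact subset of $\tX$ agrees, outside a larger compact subset, with a section over $U$. This is Hartogs' theorem for sheaves of depth $2$ on a Stein space (\cite[Chapter I]{BS76}).
\end{itemize}
The last fact also applies to connections, since these are splittings of the first jet sequence.

\subsubsection{Smooth context}\label{ssub:smooth}

We say that we are in the \emph{smooth context} if the exceptional divisor is a single smooth curve $C$. We then write $g$ for its genus, $K$ for its canonical bundle, $L=\cO(-C)_{|C}$ for its conormal bundle, and $e=\deg L>0$. Residues are normalized so that the connection $d$ on $\cO(-C)$ has residue $1$.

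\section{Generalities on resolutions}\label{sec:generalities}

\subsection{Uniformization of a stack of roots}

The next statement is an analytic version of a well-known property of graph manifolds (see \cite{KL98}). We include a proof.

\begin{proposition}\label{prop:uniformization}
If $X$ is not log canonical, there is a Galois cover $Y\to X$ with an equivariant good resolution $\tY$ whose exceptional curves all have genus at least $2$. If there is only one such curve, then $X$ has a good resolution with a star-shaped graph.
\end{proposition}

\begin{proof}
Let $(X',E')$ be the log canonical model of $(\tX,E)$ over $X$ (see \cite{Fuj12}). Thus $E'$ is the reduced exceptional divisor of $X'\to X$, the pair $(X',E')$ is log canonical, and $K_{X'}+E'$ has positive degree on each component of $E'$. As $X$ is not log canonical, $E'$ is not empty. Near each point of $E'$, the pair is the quotient of $(\C^2,\{x=0\})$ or of $(\C^2,\{xy=0\})$ by a finite group acting freely outside the origin (\cite[\S9]{Kaw88}).

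In these charts, extract an $n$-th root of the equation of each branch of the boundary. This gives a smooth orbifold $\mathfrak X$ with coarse space $X'$, isomorphic to $X'$ over $U$, namely the stack of roots of \cite{MO05}. The reduced preimage $\mathfrak E$ of $E'$ is a nodal stacky curve.

A component $\mathfrak C$ of the normalization of $\mathfrak E$, lying over $E'_i$, is a $\mu_n$-gerbe over an orbifold curve. By adjunction, the canonical bundle of this orbifold curve has degree
\[(K_{X'}+E')\cdot E'_i-\sum_p\frac1{nm_p}\,.\]
Here $p$ runs over the points of $\mathfrak C$ above the nodes, and $m_p$ is the orbifold order of $p$ when $n=1$. We fix $n$ so large that all these degrees are positive. By Selberg's lemma, each orbifold curve then has a finite \'etale cover by an ordinary curve of genus at least $2$. On this curve the class of the gerbe lies in $H^2(\cdot,\mu_n)=\Z/n$, so it is killed by a connected \'etale cover of degree $n$. Hence $\mathfrak C$ has a finite \'etale cover by a curve of genus at least $2$.

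Taking disjoint copies of these covers, we get a finite \'etale cover of the normalization of $\mathfrak E$ of constant degree $d$. We choose $d$ divisible by the orders of all stabilizers of $\mathfrak E$. The stabilizers of the normalization act freely on the fibres.

Consider a node of $\mathfrak E$ with stabilizer $H$. If $H$ preserves the two branches, the two fibres are free $H$-sets with $d$ elements, and we choose an isomorphism between them. Otherwise there is one fibre, a free set with $d$ elements under a subgroup of index $2$, and we extend this action to a free action of $H$. These choices define a finite \'etale cover of $\mathfrak E$ with trivial stabilizers. It extends to a neighbourhood of $\mathfrak E$, hence to $\mathfrak X$ after shrinking $X$, and the total space is a manifold.

Let $\tY_0$ be the Galois closure of a connected component, and let $\tY\to\tY_0$ be the \'etale cover with group $H_1(\tY_0,\Z/2)$. It is still Galois over $\mathfrak X$. A loop passing once through a node of the exceptional divisor of $\tY_0$ is nonzero in this group, so the exceptional curves of $\tY$ are smooth. Contracting them gives $Y$.

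If there is only one exceptional curve, then $\mathfrak E$ has no node. So $E'$ is a smooth curve and all the charts are of the first kind. Resolving the cyclic quotient singularities of $X'$ gives a star-shaped graph.
\end{proof}

\subsection{Logarithmic connections of rank one}

\subsubsection{Existence}

\begin{lemma}\label{lem:line}
Let $\tX$ be a good resolution.
\begin{enumerate}
\item A line bundle whose degrees on all the $E_i$ are divisible by $n$ has an $n$-th root.
\item Any collection of line bundles of degree $0$ on the $E_i$ is induced by a line bundle on $\tX$ with an integrable holomorphic connection. If they have finite order, the latter can be taken of finite order.
\item In the smooth context, a line bundle with an integrable logarithmic connection of residue $a$ has degree $ae$ on $C$. Every line bundle of degree $ae$ on $C$ arises in this way.
\end{enumerate}
\end{lemma}

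\begin{proof}
By the exponential sequence, the multidegree is surjective and its kernel is divisible. This gives (1). Point (2) holds because $\bigoplus_iH_1(E_i,\Z)$ is a direct summand of $H_1(\tX,\Z)$.

For (3), let $t_\alpha$ be local equations of $C$. There are local frames $\varepsilon_\alpha$ with $\nabla\varepsilon_\alpha=a\dlog t_\alpha\otimes\varepsilon_\alpha$, and they satisfy
\begin{equation}\label{eq:frames}
\varepsilon_\beta/\varepsilon_\alpha=\text{constant}\cdot(t_\beta/t_\alpha)^a .
\end{equation}
This gives the degree. Conversely, if $a=p/q$ and $ae\in\Z$, then $\cO(-pC)$ has a $q$-th root by (1). The root inherits a connection of residue $a$, and we adjust its restriction to $C$ by (2).
\end{proof}

\subsubsection{The logarithmic de Rham complex}

The first case of the next lemma is well known in singularity theory, see \cite{Wah85}.

\begin{lemma}\label{lem:onto}
Let $(\Lambda,\nabla)$ be either $(\cO(-E),d)$ or, in the smooth context, a line bundle with an integrable logarithmic connection of residue $a$, where $0<a<1$. Then
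\[\nabla:H^1(\tX,\Lambda)\to H^1(\tX,\Omega^1(\log E)\otimes\Lambda)\]
is surjective.
\end{lemma}

\begin{proof}
The complex $\Omega^\bullet(\log E)\otimes\Lambda$ is exact at each point of $E$. Indeed, let $x=0$ be a branch of $E$ along which the residue is $a>0$. Contraction with $x\partial_x$ is a homotopy from $0$ to the operator that acts on coefficients by $x\partial_x+a$, and this operator is invertible.

By proper base change, the spectral sequence with
\[E_1^{p,q}=R^q\pi_*(\Omega^p(\log E)\otimes\Lambda)_o\]
converges to $0$. Its terms vanish unless $p\le2$ and $q\le1$, so $E_2^{1,1}=0$. It remains to see that $E_1^{2,1}=0$. In the first case this is the Grauert--Riemenschneider theorem. In the second it follows from the theorem on formal functions, because $K\otimes\Lambda_{|C}\otimes L^i$ has degree greater than $2g-2$ for all $i\ge0$.
\end{proof}

\section{Obstructions to flatness}\label{sec:obstructions}

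\subsection{The Cheeger--Simons invariant of a module}

\subsubsection{A localized Chern number}

Let $F$ be a vector bundle on a resolution $\tX$, and assume that $F_{|U}$ has a connection $\nabla$. Choose a $C^\infty$ connection $D$ on $F$ with $D^{0,1}=\db$, equal to $\nabla$ outside a compact set. There its curvature $\Theta$ has type $(2,0)$, so $\tr(\Theta\wedge\Theta)$ has compact support. We put
\[\nu(F)=\Big(\frac{i}{2\pi}\Big)^2\int_{\tX}\tr(\Theta\wedge\Theta)\in\C .\]

\begin{lemma}\label{lem:nu}
\begin{enumerate}
\item The number $\nu(F)$ depends neither on $D$ nor on $\nabla$.
\item If $F'\subset F$ is a subbundle and some connection on $F_{|U}$ preserves $F'_{|U}$, then $\nu(F)=\nu(F')+\nu(F/F')$.
\item If $\sigma:\tY\to\tX$ is a morphism of resolutions over a cover of degree $d\ge1$, then $\nu(\sigma^*F)=d\,\nu(F)$.
\item If $F$ has an integrable holomorphic connection on $\tX$ and $B$ is a divisor supported on $E$, then $\nu(F(B))=\rk F\cdot B^2$.
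\end{enumerate}
\end{lemma}

\begin{proof}
For two choices $D_0$ and $D_1=D_0+\theta$, the integrands differ by the differential of
\[\tr\big(\theta\wedge(2\Theta_0+D_0\theta+\tfrac23\theta\wedge\theta)\big).\]
Outside a compact set this is a holomorphic $3$-form, hence zero. So (1) follows from Stokes' theorem. For (2), choose $D$ preserving $F'$. Point (3) is a change of variables. For (4), tensor the given connection with a connection on $\cO(B)$ that equals $d$ outside a compact set. The first Chern form of the latter represents the class of $B$ in compactly supported cohomology.
\end{proof}

\subsubsection{Rigidity on flat modules}

The class of $\nu(F)$ modulo $\Z$ depends only on the $C^\infty$ bundle with connection induced on the link. It is the Cheeger--Simons invariant attached to $c_1^2-2c_2$ (\cite{CS85}). So the following definition makes sense.

\begin{definition}
Let $M$ be a module with a connection. We write $\cs(M)\in\C/\Q$ for the class of $\nu(F)$, where $F$ is any vector bundle on a resolution that extends $M_{|U}$.
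\end{definition}

\begin{lemma}\label{lem:cs}
\begin{enumerate}
\item The invariant $\cs$ takes countably many values on the flat modules of a given singularity.
\item For a cover $f$, we have $\cs(f^*M)=\deg f\cdot\cs(M)$ and $\cs(f_*M)=\cs(M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a flat module, Lemma \ref{lem:nu}(1) lets us compute with an integrable connection. Along a path of connections on the link, the derivative of the Cheeger--Simons invariant is a multiple of $\int\tr(\dot D\wedge\Theta)$. So the invariant is constant along paths of flat connections. In each rank, the representation variety of $\pi_1(U)$ has finitely many connected components. This proves (1).

The first formula in (2) is Lemma \ref{lem:nu}(3). For the second, let $h:Z\to X$ be a Galois closure of $f:Y\to X$. Then $h^*f_*M$ is the direct sum of the pull-backs of $M$ by the $\deg f$ morphisms $Z\to Y$ over $X$. Hence $\deg h\cdot\cs(f_*M)=\deg h\cdot\cs(M)$ in the $\Q$-vector space $\C/\Q$.
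\end{proof}

\subsection{From principal parts to line bundles}

\begin{definition}
A \emph{principal part} on a good resolution is a collection $(\eta_\alpha)$ of local meromorphic $1$-forms with poles along $E$, defined on open sets that cover $E$, whose differences are holomorphic. It is \emph{solvable} if there is a holomorphic $1$-form $\theta$ on $U$ such that each $\theta-\eta_\alpha$ has at most logarithmic poles.
\end{definition}

The failure of solvability is closely related to the invariant $\gamma$ of Wahl (\cite{Wah85}), but we do not use his results on it.

\begin{proposition}\label{prop:principal}
Let $f:Y\to X$ be a cover, and assume that a good resolution $\tY$ carries a principal part that is not solvable. Then every element of $\C/\Q$ equals $\cs(M)$ for some module $M$ with a connection on $X$. In particular, some module with a connection on $X$ is not flat.
\end{proposition}

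\begin{proof}
All cohomology groups below are Dolbeault groups of $\tY$, and $E$ is the exceptional divisor of $\tY$. Choose compactly supported $C^\infty$ functions $\chi_\alpha$, subordinate to the open sets, whose sum is $1$ near $E$. Since the differences $\eta_\alpha-\eta_\beta$ are holomorphic,
\[w_0=\db\Big(\sum_\alpha\chi_\alpha\eta_\alpha\Big)\]
extends to a $C^\infty$ form of type $(1,1)$ on $\tY$. It is $\db$-closed and has compact support. Its class in $H^1(\Omega^1(\log E))$ is not zero: if $w_0=\db\psi$ for a $C^\infty$ section $\psi$ of $\Omega^1(\log E)$, then $\sum\chi_\alpha\eta_\alpha-\psi$ solves the principal part.

The space $H^1_c(\Omega^1)$ carries the symmetric bilinear form $\int w\wedge w'$. It contains the classes of the $E_i$, and the form is nondegenerate on their span. So $H^1_c(\Omega^1)$ is the direct sum of this span and of its orthogonal
\[W=\Big\{w\ :\ \int_{E_i}w=0\text{ for all }i\Big\}.\]
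The classes of the $E_i$ vanish in $H^1(\Omega^1(\log E))$, so the component of $w_0$ in $W$ has nonzero image in $H^1(\Omega^1)$. By Serre duality (\cite{Ser55}), the latter space is dual to $H^1_c(\Omega^1)$. Therefore the bilinear form does not vanish on $W$, and we can pick $w\in W$ with $(i/2\pi)^2\int w\wedge w=1$.

The exact sequence
\[0\to\Omega^1(\log E)(-E)\to\Omega^1\to\bigoplus_i\Omega^1_{E_i}\to0\]
shows that the image of $w$ in $H^1(\Omega^1)$ comes from $H^1(\Omega^1(\log E)(-E))$. By Lemma \ref{lem:onto} it lies in $dH^1(\cO)$. So we can write
\[w=\partial u+\db v,\]
where $u$ is a $\db$-closed $(0,1)$-form and $v$ is a $(1,0)$-form, both $C^\infty$ on $\tY$.

For $t\in\C$, let $\lambda_t$ be the trivial $C^\infty$ line bundle with the holomorphic structure $\db+tu$. The connection $d+t(u+v)$ has curvature $t(w+\partial v)$. Outside the support of $w$ this has type $(2,0)$, so the connection is holomorphic there. By \S\ref{ssub:resolutions} it agrees, outside a compact set, with a holomorphic connection on $\lambda_{t|U_Y}$. For reasons of type, $(w+\partial v)^2=w\wedge w$. Hence $\nu(\lambda_t)=t^2$.

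Let $M_t$ be the push-forward to $X$ of the module defined by $\lambda_t$. It has a connection, and $\cs(M_t)=t^2$ by Lemma \ref{lem:cs}(2). The last assertion follows from Lemma \ref{lem:cs}(1).
\end{proof}

\subsection{A splitting criterion}

The second obstruction applies to extensions of flat line bundles, on which $\cs$ gives no information.

\begin{proposition}\label{prop:splitting}
Let $\tY$ be in the smooth context, with $g\ge1$. Let $V=\bigoplus_i\Lambda_i$ be a sum of line bundles with integrable logarithmic connections of residues $a_i$, where $0<a_i<1$. Consider an extension of vector bundles on $\tY$
\[0\to V\to N\to\cO^r\to0 .\]
Assume that $N_{|U}$ has a connection $\nabla_0$ that restricts to the given connection on $V$ and induces $d$ on $\cO^r$. If $N_{|U}$ has an integrable connection $\nabla_1$, then the extension splits.
\end{proposition}

No compatibility between $\nabla_1$ and the extension is assumed.

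\begin{proof}
The link is a circle bundle of degree $-e$ over $C$. The class of the fibre is central in $\pi_1(U)$, and its $e$-th power is a product of commutators. Its monodromy $T$ for $\nabla_1$ is therefore a horizontal automorphism of $N_{|U}$. Taking determinants on the generalized eigenspaces shows that the eigenvalues of $T$ are roots of unity. Write $N_{|U}=N_0\oplus N_1$, where $N_0$ is the generalized eigenspace for the eigenvalue $1$ and $N_1$ is the sum of the others. We will show that $N_0\to\cO^r$ is an isomorphism.

The $a_i$ are rational by Lemma \ref{lem:line}(3). Choose $n$ such that $T^n$ is unipotent and all the $na_i$ are integers. On a connected \'etale cover of $\tY$ of degree $n$, the pull-back of $\cO(C)$ has an $n$-th root. We obtain a finite morphism $\sigma:\tZ\to\tY$ by composing this \'etale cover with a cyclic cover with group $\mu_n$, totally ramified along a smooth curve $C'\subset\tZ$.

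Let $F=F_0\oplus F_1$ be Deligne's extension with nilpotent residue (\cite{Del70}) of $\sigma^*(N_0\oplus N_1,\nabla_1)$. Locally, $N_{|U}$ has a frame in which the matrix of $\nabla_1$ is $A\dlog t$, where $A$ is constant, in Jordan form, with eigenvalues $\rho\in[0,1)\cap\frac1n\Z$. The bundle $F$ is generated by the vectors of this frame multiplied by the corresponding $t^{-\rho}$. Thus $\mu_n$ acts trivially on $F_{0|C'}$ and has no invariant vector on $F_{1|C'}$. In the same way, $\Lambda_i'=(\sigma^*\Lambda_i)(na_iC')$ has an integrable holomorphic connection, and $\mu_n$ acts on $\Lambda'_{i|C'}$ by a nontrivial character.

The kernels of the powers of $T^n-1$ define a filtration of $F$ by subbundles. It is preserved by $\nabla_1$, which is holomorphic on the graded pieces. By Lemma \ref{lem:nu}(2) and (4), we get $\nu(F)=0$.

We now compute $\nu(F)$ with $\nabla_0$. Away from $C'$, this connection preserves a complete flag of $F$ that passes through $\sigma^*V$. The graded pieces are the restrictions of line bundles $Q_1,Q_2,\dots$, namely the $\Lambda'_i$ followed by $r$ copies of $\cO$. The flag is meromorphic along $C'$. After a sequence $\tau$ of blow-ups of points above $C'$, it extends to a flag of subbundles of $\tau^*F$. Its graded pieces are then of the form $(\tau^*Q_j)(B_j)$, with $B_j$ exceptional. Lemma \ref{lem:nu} gives
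\[0=\nu(F)=\nu(\tau^*F)=\sum_jB_j^2 .\]
By negative definiteness, all the $B_j$ vanish. So the meromorphic maps $Q_1\otimes\dots\otimes Q_j\to\bigwedge^jF$ have neither zeros nor poles, and the flag already extends on $\tZ$, with graded pieces $Q_j$.

In particular $\sigma^*V_{|U}$ extends to a subbundle $V'\subset F$. All our identifications are $\mu_n$-equivariant, so $\mu_n$ has no invariant vector on $V'_{|C'}$ and acts trivially on $(F/V')_{|C'}$. It follows that $F_0\to F/V'$ is an isomorphism along $C'$, hence near $C'$. So $N_0\to\cO^r$ is an isomorphism, and the extension splits over $U$.

The splitting is meromorphic along $C$. If it had a pole of order $p\ge1$, its leading coefficient would be a nonzero map $\cO_C^r\to V(pC)_{|C}$. This is impossible, since $\Lambda_i(pC)$ has degree $(a_i-p)e<0$ on $C$.
\end{proof}

\section{The characterization}\label{sec:characterization}

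\subsection{Statement}

\begin{definition}
A singularity has the \emph{Atiyah property} if every module with a connection is flat.
\end{definition}

\begin{theorem}\label{thm:main}
A quasi-homogeneous singularity has the Atiyah property. Conversely, a singularity that has the Atiyah property and is not log canonical is quasi-homogeneous.
\end{theorem}

The first assertion is proved in \S\ref{sub:if}. For the second, we fix $\tY$ as in Proposition \ref{prop:uniformization}. The case of a reducible exceptional divisor is treated in \S\ref{sub:nodal}, and the smooth context in \S\ref{sub:smooth}.

\subsection{Proof of the `if' direction}\label{sub:if}

We first grade the module by means of the Euler derivation, as in \cite{SW80}. We then use Atiyah's proof of Weil's criterion. For related constructions on cones, see \cite{Kah88,GI08}.

Let $M$ be a module with a connection $\nabla$ on a quasi-homogeneous singularity, and let $\delta$ be the Euler derivation. The operator $\nabla_\delta$ acts on each $M/\mathfrak m^kM$. Multiplication by a function of weight $i$ shifts its generalized eigenvalues by $i$. Choose generators of the completion $\widehat M$ that are generalized eigenvectors modulo every power of $\mathfrak m$. Their relations are then generated by homogeneous ones, so $\widehat M$ is the completion of a finitely generated $\C$-graded module. Shifting the weights in each class modulo $\Z$ makes this module $\Z$-graded. Modules with isomorphic completions are isomorphic, so we may assume that $M$ is graded.

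By Pinkham (\cite{Pin77}), $X$ is the quotient of the cone over a polarized smooth curve $(C,L)$ by a finite group $G$, which acts on $(C,L)$ and acts freely outside the vertex. We use the grading given by this presentation. Let $p$ be the projection from the punctured cone to $C$. The pull-back of $M$ is $p^*W$ for a $G$-equivariant vector bundle $W$ on $C$. We have to find a $G$-invariant integrable connection on $p^*W$, and we may assume that $W$ is indecomposable as an equivariant bundle.

Put $\rho=\deg W/(\rk W\cdot\deg L)$, and consider the difference of Atiyah classes
\[\mathrm{at}(W)-\rho\,\mathrm{at}(L)\otimes\mathrm{id}\in H^1(C,K\otimes\End W)^G .\]
This space is dual to $H^0(\End W)^G$, each element of which is the sum of a scalar and a nilpotent endomorphism. Our class pairs to zero with the identity by the choice of $\rho$. It pairs to zero with nilpotent endomorphisms by \cite[Proposition 18]{Ati57}. So it vanishes.

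Let $t_\alpha$ be local frames of $L$, seen as functions on the cone. The vanishing means that there are local connections $\nabla_\alpha$ on $W$ with $\nabla_\alpha-\nabla_\beta=\rho\dlog(t_\beta/t_\alpha)$. The connections $p^*\nabla_\alpha+\rho\dlog t_\alpha$ then glue. Every connection of this local form is integrable, because $C$ is a curve. Such connections form an affine space on which $G$ acts, so averaging gives an invariant one. \qed

\subsection{Proof of the `only if' direction: several exceptional curves}\label{sub:nodal}

By Proposition \ref{prop:principal}, the following statement shows that $X$ never has the Atiyah property in this case.

\begin{proposition}\label{prop:nodal}
Let $\tY$ be a good resolution with at least two exceptional curves, all of genus at least $2$. Then a good resolution of some cover of $Y$ carries a principal part that is not solvable.
\end{proposition}

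\begin{proof}
Put $E^-=E_1$ and $E^+=E-E_1$. Choose an integer $\ell\ge2$ with $\ell\ge|(E^--E^+)\cdot E_i|$ for all $i$. On the \'etale cover of $\tY$ with group $H_1(\tY,\Z/\ell)$, a curve $F$ above $E_i$ has degree $\ell^{2g(E_i)}$ over $E_i$, and $g(F)-1\ge\ell^{2g(E_i)}$. We replace $\tY$ by this cover, and $E^\pm$ by their preimages. Then $E^-$ is smooth, and every exceptional curve $F$ satisfies
\[\tfrac1\ell(E^--E^+)\cdot F\in\Z,\qquad\big|\tfrac1\ell(E^--E^+)\cdot F\big|\le g(F)-1 .\]

Choose curves $F_1\subset E^-$ and $F_2\subset E^+$ that meet at a point $p$. By Lemma \ref{lem:line}(1), $\cO(E^--E^+)$ has an $\ell$-th root. On a curve of genus $g$, a general line bundle of degree at most $g-1$ has no section, and torsion points are dense in the Jacobian. So by Lemma \ref{lem:line}(2) we can twist the root by a line bundle of finite order to get a line bundle $P$ with
\begin{equation}\label{eq:vanishing}
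H^0(F_1,P^{-1})=0,\qquad H^0(F_2,P)=0 .
\end{equation}

By the first equality and Serre duality, $K_{F_1}(p)\otimes P$ has a section $s$ with nonzero residue at $p$. We view $s$ as a section of $\Omega^1(\log E)\otimes P$ over $E^-$, equal to zero on the components other than $F_1$. Let $\eta_\alpha$ be local lifts of $s$ to sections of $\Omega^1(\log E)\otimes P$, on open sets covering $E$. Their differences lie in $\Omega^1(\log E)\otimes P(-E^-)$.

There is no global lift of $s$. Indeed, its residue along $F_2$ would be a section of $P_{|F_2}$ not vanishing at $p$, contrary to \eqref{eq:vanishing}.

It remains to remove the twist by $P$. For some multiple $r$ of $\ell$, we have $P^r\simeq\cO(\frac r\ell(E^--E^+))$. This defines a $\mu_r$-torsor over $U_Y$, and a connected component of it defines a cyclic cover $Z\to Y$. Forms with values in $P$ on $U_Y$ are identified with forms on $U_Z$ that transform under the tautological character. Let $\overline Z$ be the normalization of $\tY$ in $U_Z$, and let $\tZ\to\overline Z$ be a good resolution.

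Let $x$ and $y$ be local equations of $E^-$ and $E^+$. Up to units, a local generator of $P(-E^-)$ becomes the function
\[\varphi=x^{1-1/\ell}\,y^{1/\ell}.\]
It is holomorphic on $\tZ$ and vanishes on the whole exceptional divisor. Logarithmic forms pull back to logarithmic forms, so the differences $\eta_\alpha-\eta_\beta$ are holomorphic on $\tZ$. Thus $(\eta_\alpha)$ is a principal part on $\tZ$.

Suppose that it is solved by a form $\theta$, and let $\theta'$ be the component of $\theta$ for the tautological character. Then $\theta'-\eta_\alpha$ is logarithmic at the general points of the exceptional curves of $\overline Z$. Write $\theta'-\eta_\alpha=\varphi\,\omega_\alpha$, where $\omega_\alpha$ is a holomorphic $1$-form on an open subset of $U_Y$. Near a general point of $E$, the coefficients of $\omega_\alpha$ in a logarithmic frame are $O(|\varphi|^{-1})$. Both exponents in $\varphi$ are less than $1$, so these coefficients are holomorphic there, hence everywhere. So $\theta'$ is a global lift of $s$, a contradiction.
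\end{proof}

\begin{theorem}\label{thm:cs}
Assume that $X$ is not log canonical and has no good resolution with a star-shaped graph. Then every $c\in\C/\Q$ equals $\cs(M)$ for some module $M$ with a connection. For all but countably many $c$, no pull-back of $M$ to a cover is flat.
\end{theorem}

\begin{proof}
The first assertion follows from Propositions \ref{prop:uniformization}, \ref{prop:nodal} and \ref{prop:principal}. The second follows from Lemma \ref{lem:cs}, since $X$ has countably many covers.
\end{proof}

\subsection{Proof of the `only if' direction: one exceptional curve}\label{sub:smooth}

Throughout \S\ref{sub:smooth}, we assume that $X$ has the Atiyah property, that $f:Y\to X$ is Galois with group $G$, and that $\tY$ is in the smooth context with $g\ge2$. By Proposition \ref{prop:principal}, all principal parts on all covers of $X$ are solvable. We have to show that $X$ is quasi-homogeneous.

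\subsubsection{Euler fields}

In local coordinates $(z,t)$ with $C=\{t=0\}$, the field $t\partial_t$ defines a section of $T_{\tY}(-\log C)_{|C}$ that does not depend on the coordinates. An \emph{Euler field} is a section of $T_{\tY}(-\log C)$ that extends it.

\begin{lemma}\label{lem:euler}
If $\tY$ has an Euler field, then $X$ is quasi-homogeneous.
\end{lemma}

\begin{proof}
By averaging, we may assume that the field is $G$-invariant. It then defines a derivation of $R=\cO_{X,o}$. Let $R^i\subset R$ be the ideal of functions that vanish to order at least $i$ along $C$. These ideals define the $\mathfrak m$-adic topology. The derivation acts on $R^i/R^{i+1}$ as multiplication by $i$, so it is diagonalizable on each $R/R^i$.

Hence the maximal ideal of $\widehat R$ is generated by eigenvectors with positive integral eigenvalues, and their relations are generated by weighted homogeneous polynomials. Formally isomorphic germs are analytically isomorphic (\cite{Art68}), which concludes the proof.
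\end{proof}

\subsubsection{Linearization to finite order}

We use Grauert's step by step linearization (\cite{Gra62}), keeping separate track of the tangential and normal coordinates.

\begin{definition}
Let $m\ge n\ge1$. An \emph{atlas of type $(m,n)$} consists of coordinates $(z_\alpha,t_\alpha)$ on open sets covering $C$, with $C=\{t_\alpha=0\}$, such that
\begin{align*}
z_\beta&=\phi_{\beta\alpha}(z_\alpha)+a_{\beta\alpha}(z_\alpha)\,t_\alpha^m+O(t_\alpha^{m+1}),\\
t_\beta&=\psi_{\beta\alpha}(z_\alpha)\,t_\alpha\big(1+b_{\beta\alpha}(z_\alpha)\,t_\alpha^n+O(t_\alpha^{n+1})\big).
\end{align*}
\end{definition}

Any atlas adapted to $C$ has type $(1,1)$. We refine the open cover whenever necessary. The cocycle $(a_{\beta\alpha}t_\alpha^m\,\partial_{z_\beta})$ defines a class
\[\mathbf h\in H^1(C,K^{-1}\otimes L^m).\]
If $\mathbf h=0$, then changing the $z_\alpha$ by terms of order $m$ gives an atlas of type $(m+1,n)$. When $m>n$, the $b_{\beta\alpha}t_\alpha^n$ also form a cocycle, with class
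\[\mathbf v\in H^1(C,L^n).\]
If $\mathbf v=0$, then multiplying the $t_\alpha$ by suitable units $1+O(t_\alpha^n)$ gives an atlas of type $(m,n+1)$.

We record two computations. First, let $\theta=(A_\alpha dz_\alpha+B_\alpha\dlog t_\alpha)\otimes\varepsilon_\alpha$ be a global meromorphic $1$-form with values in a line bundle with frames $\varepsilon_\alpha$. Contraction with $t_\alpha\partial_{t_\alpha}$ gives
\begin{equation}\label{eq:normal}
B_\alpha\varepsilon_\alpha=\Big(B_\beta\big(1+nb_{\beta\alpha}t_\alpha^n+O(t_\alpha^{n+1})\big)+A_\beta\big(ma_{\beta\alpha}t_\alpha^m+O(t_\alpha^{m+1})\big)\Big)\varepsilon_\beta .
\end{equation}
Second, let $s\in H^0(C,K\otimes L^{-k})$, with local coefficients $s_\alpha$, and put
\begin{equation}\label{eq:eta}
\eta_\alpha=s_\alpha(z_\alpha)\,t_\alpha^{-k}\,dz_\alpha .
\end{equation}
Then $\eta_\beta-\eta_\alpha=O(t_\alpha^{n-k})\,dz_\alpha+O(t_\alpha^{m-k})\dlog t_\alpha$. So $(\eta_\alpha)$ is a principal part as soon as $k\le n$ and $k<m$.

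\subsubsection{The normal obstruction}

\begin{lemma}\label{lem:vertical}
For an atlas of type $(2n+1,n)$, the class $\mathbf v$ vanishes.
\end{lemma}

\begin{proof}
Otherwise there is $s\in H^0(K\otimes L^{-n})$ with $s\mathbf v\ne0$ in $H^1(K)$. Let $\theta$ solve the principal part \eqref{eq:eta} with $k=n$. In the notation of \eqref{eq:normal}, with $\varepsilon_\alpha=1$, we have $A_\alpha=O(t_\alpha^{-n})$, and $B_\alpha=\sum_{i\ge0}B_{\alpha,i}(z_\alpha)t_\alpha^i$ is holomorphic. Therefore
\[B_\alpha=B_\beta\,(1+nb_{\beta\alpha}t_\alpha^n)+O(t_\alpha^{n+1}).\]
In particular the $B_{\alpha,0}$ glue to a constant $c$.

The restrictions to $C$ of the forms $\eta_\beta-\eta_\alpha$ represent $-n\,s\mathbf v$. If $c$ were zero, the forms $\theta-\eta_\alpha$ would be holomorphic, and their restrictions to $C$ would trivialize this cocycle. So $c\ne0$.

For $i\ge1$, the term $B_{\beta,i}(z_\beta)t_\beta^i$ is the product of $t_\alpha^i$ and a function of $z_\alpha$, up to $O(t_\alpha^{n+1})$. Comparing the coefficients of $t_\alpha^n$ thus gives
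\[B_{\alpha,n}t_\alpha^n-B_{\beta,n}t_\beta^n=nc\,b_{\beta\alpha}t_\alpha^n\]
as sections of $L^n$. Hence $\mathbf v=0$, a contradiction.
\end{proof}

\subsubsection{The tangential obstruction}

We first need an elementary fact on divisors.

\begin{lemma}\label{lem:divisor}
On a curve of genus at least $2$, let $S$ be a line bundle of degree $d\ge3$, and let $D$ be an effective divisor of degree $2d$ with at least four points in its support. Then there is a divisor $D_1$ of degree $d+1$ with $0\le D_1\le D$ and $H^0(S^{-1}(D_1))=0$.
\end{lemma}

\begin{proof}
Assume the contrary. Choose distinct points $x_1,x_2,y_1,y_2$ of $D$, and a divisor $D_1$ of degree $d+1$ with $x_1+x_2\le D_1\le D-y_1-y_2$. Then $S^{-1}(D_1)\simeq\cO(x)$ for some point $x$, and we may assume $x_1\ne x$.

The assumption applied to $D_1-x_1+y_j$ shows that $x+y_j$ is linearly equivalent to an effective divisor containing $x_1$. So $|x+y_1|$ and $|x+y_2|$ are pencils of degree $2$. There is at most one such pencil, so $y_1$ and $y_2$ are linearly equivalent. This is absurd.
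\end{proof}

\begin{lemma}\label{lem:horizontal}
Assume that $X$ is not quasi-homogeneous. For an atlas of type $(m,n)$ with $m\le2n$, the class $\mathbf h$ vanishes.
\end{lemma}

\begin{proof}
Otherwise there is $q\in H^0(K^2\otimes L^{-m})$ with $q\mathbf h\ne0$ in $H^1(K)$. We replace $\tY$ by its \'etale cover with group $H_1(C,\Z/2)$, which is still Galois over $X$, and we pull back the atlas and $q$. We still have $q\mathbf h\ne0$, and now $e\ge16$. The divisor $D$ of $q$ has even degree
\[2d=4g-4-me,\]
and it is either zero or supported on at least $16$ points. Moreover, if $D=0$ and $m$ is even, then $K\otimes L^{-m/2}$ is trivial, being the pull-back of a line bundle of order at most $2$.

\medskip\noindent\emph{Step 1: the case where $D=0$ and $m=2k$ is even.}
Let $s$ be a trivialization of $K\otimes L^{-k}$. Since $k\le n$ and $k<m$, formula \eqref{eq:eta} defines a principal part. Let $\theta$ solve it. Then
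\[d\theta=t_\alpha^{-k}\big(-ks_\alpha+O(t_\alpha)\big)\dlog t_\alpha\wedge dz_\alpha\]
generates $\Omega^2(\log C)(kC)$ near $C$. The vector field $\delta$ defined by $\iota_\delta d\theta=-k\theta$ is an Euler field. By Lemma \ref{lem:euler}, this contradicts our assumption on $X$.

\medskip\noindent\emph{Step 2: a polar part of fractional order.}
In the remaining cases we choose a divisor $0\le D_1\le D$ and a rational number $k$ as follows.
\begin{itemize}
\item If $m$ is odd, $D_1$ is any such divisor of degree $d$, and $k=m/2$.
\item If $m$ is even, $D_1$ is given by Lemma \ref{lem:divisor} with $S=K\otimes L^{-m/2}$, and $k=m/2-1/e$.
\end{itemize}
In both cases $K^{-1}(D_1)$ has degree $-ke$. By Lemma \ref{lem:line}(3), it is the restriction of a line bundle $P$ on $\tY$ with an integrable logarithmic connection of residue $-k$. We factor $q=ss'$, where $s\in H^0(C,K\otimes P)$ has divisor $D_1$, and $s'\in H^0(C,K\otimes L^{-m}\otimes P^{-1})$. Put
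\[j=\lceil m/2\rceil\le n,\qquad\Lambda=P(-jC).\]
The residue $j-k$ of $\Lambda$ is $1/2$ or $1/e$, so it lies strictly between $0$ and $1$.

Take frames $\varepsilon_\alpha$ of $P$ as in \eqref{eq:frames}. Then $\varepsilon_\beta/\varepsilon_\alpha$ is a function of $z_\alpha$ up to $O(t_\alpha^n)$. Since $j\le n\le m$, the differences of the forms
\[\eta_\alpha=s_\alpha(z_\alpha)\,dz_\alpha\otimes\varepsilon_\alpha\]
lie in $\Omega^1(\log C)\otimes\Lambda$. They define a class $\zeta\in H^1(\tY,\Omega^1(\log C)\otimes\Lambda)$, whose restriction to $U_Y$ is zero.

\medskip\noindent\emph{Step 3: the class $\zeta$ is not zero.}
Otherwise there is a global section $\theta$ of $\Omega^1(\log C)\otimes P$ that is congruent to $\eta_\alpha$ modulo $t_\alpha^j$. In the notation of \eqref{eq:normal}, we have $A_\alpha=s_\alpha+O(t_\alpha)$ and $B_\alpha=\sum_{i\ge j}B_{\alpha,i}(z_\alpha)t_\alpha^i$.

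If $m$ is even, then $j<m$, and \eqref{eq:normal} shows that the $B_{\alpha,j}t_\alpha^j\varepsilon_\alpha$ glue to a section of $L^j\otimes P_{|C}=S^{-1}(D_1)$. This section is zero by the choice of $D_1$. So, whatever the parity of $m$, only indices $i>m/2$ occur in $B_\alpha$.

For these indices $i+n>m$. Hence each $B_{\beta,i}(z_\beta)t_\beta^i\varepsilon_\beta$ is the product of $t_\alpha^i\varepsilon_\alpha$ and a function of $z_\alpha$, up to $O(t_\alpha^{m+1})$. Comparing the coefficients of $t_\alpha^m$ in \eqref{eq:normal} gives
\[B_{\alpha,m}t_\alpha^m\varepsilon_\alpha-B_{\beta,m}t_\beta^m\varepsilon_\beta=m\,s_\beta\,a_{\beta\alpha}t_\alpha^m\,\varepsilon_\beta\]
as sections of $L^m\otimes P_{|C}$. So $s\mathbf h=0$, and then $q\mathbf h=s's\mathbf h=0$. This contradicts the choice of $q$.

\medskip\noindent\emph{Step 4: a non-flat module on $X$.}
By Lemma \ref{lem:onto}, we have $\zeta=\nabla\xi$ for some $\xi\in H^1(\tY,\Lambda)$. By Step 3, $\xi\ne0$. It defines a non-split extension
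\[0\to\Lambda\to N_\xi\to\cO\to0 .\]
Choose local lifts $\sigma_\alpha$ of the section $1$, whose differences represent $\xi$. As $\nabla\xi$ vanishes on $U_Y$, there are local $\Lambda$-valued forms $\omega_\alpha$ on $U_Y$ with $\nabla(\sigma_\alpha-\sigma_\beta)=\omega_\alpha-\omega_\beta$. The rule $\nabla_0\sigma_\alpha=\omega_\alpha$ extends $\nabla$ to a connection on $N_{\xi|U_Y}$, and this connection induces $d$ on $\cO$.

Let $M$ be the push-forward to $X$ of the module defined by $N_\xi$. It has a connection, so it is flat by the Atiyah property. Therefore $f^*M$ is flat. This is the module defined by $\bigoplus_{\gamma\in G}\gamma^*N_\xi$, which is an extension of $\cO^{|G|}$ by $\bigoplus_\gamma\gamma^*\Lambda$. By Proposition \ref{prop:splitting} this extension splits. So $\xi=0$, a contradiction.
\end{proof}

\subsubsection{End of the proof of Theorem \ref{thm:main}}

Suppose that $X$ is not quasi-homogeneous. Starting from an atlas of type $(1,1)$, Lemmas \ref{lem:horizontal} and \ref{lem:vertical} give atlases on $\tY$ of types
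\[(2,1),\ (3,1),\ (3,2),\ (4,2),\ (5,2),\ (5,3),\ \dots\]
In an atlas of type $(m,n)$, the fields $t_\alpha\partial_{t_\alpha}$ agree modulo $T_{\tY}(-\log C)(-nC)$. For $n$ large, $H^1$ of this sheaf vanishes, because $\cO(-C)$ is relatively ample. So $\tY$ has an Euler field, and $X$ is quasi-homogeneous by Lemma \ref{lem:euler}. This contradiction proves the theorem. \qed

\section{An example, and the log canonical case}\label{sec:examples}

\subsection{An explicit family of rank one}

Let $\Gamma\subset\mathrm{PSL}_2(\mathbb R)$ be a cocompact Fuchsian group. It acts freely on $\mathbb H\times\mathbb H$ outside the diagonal. The normal bundle of the diagonal is the tangent bundle of $\mathbb H/\Gamma$, which has negative degree. So by Grauert's criterion (\cite{Gra62}) the diagonal of $(\mathbb H\times\mathbb H)/\Gamma$ contracts to a singularity $X_\Gamma$.

For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma$, put $J_\gamma(z,w)=(cz+d)/(cw+d)$. For $t\in\C$, let $J_\gamma^t$ be the branch equal to $1$ on the diagonal. The functions $h$ with $\gamma^*h=J_\gamma^t\,h$ for all $\gamma$ are the sections of a coherent sheaf $\mathcal L_t$ of rank one. It defines a module $M_t$ on $X_\Gamma$.

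\begin{proposition}\label{prop:example}
The formula
\[\nabla=d+t\,\frac{dz+dw}{z-w}\]
defines a connection on $M_t$. If $t\ne0$, then $M_t$ is not flat.
\end{proposition}

\begin{proof}
From $\gamma z-\gamma w=(z-w)/\big((cz+d)(cw+d)\big)$ we get
\[\gamma^*\frac{dz}{z-w}=\frac{dz}{z-w}-\dlog(cz+d).\]
Subtracting the same identity with $z$ and $w$ exchanged shows that $\theta=(dz+dw)/(z-w)$ satisfies $\gamma^*\theta=\theta-\dlog J_\gamma$. This is the first assertion.

For the second, we may pass to a cover and assume that $\Gamma$ is torsion-free. We are then in the smooth context, with $C=\mathbb H/\Gamma$. Suppose that $M_t$ has an integrable connection. A Deligne extension of it differs from $\mathcal L_t$ by a multiple of $C$, so the connection is logarithmic on $\mathcal L_t$. Since $\mathcal L_{t|C}$ is trivial, the residue is zero by Lemma \ref{lem:line}(3).

So there is a holomorphic $1$-form $\psi$ near the diagonal with $\gamma^*\psi=\psi-t\dlog J_\gamma$. Let $p(z)$ be the coefficient of $dz$ in $\psi$, restricted to the diagonal. Then
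\[\gamma^*(p\,dz)=p\,dz-t\dlog(cz+d).\]
If $t\ne0$, this says that $d+\frac2t\,p\,dz$ is a holomorphic connection on the canonical bundle of $C$. This is impossible, since that bundle has nonzero degree.
\end{proof}

\begin{remark}
For the triangle group $(2,3,7)$, the singularity $X_\Gamma$ has the resolution graph of $x^2+y^3+z^7=0$. There are exactly two singularities with this graph (\cite{Lau73,Lau77}). By Theorem \ref{thm:main}, $X_\Gamma$ is the one that is not quasi-homogeneous, namely $x^2+y^3+z^7+yz^5=0$. So the Atiyah property already fails in rank one on a hypersurface double point.
\end{remark}

\begin{remark}\label{rem:summand}
Assume that $\Gamma$ is torsion-free, and lift it to $\mathrm{SL}_2(\mathbb R)$. Away from the diagonal, the corresponding flat bundle of rank $2$ is the direct sum of the lines spanned by $(z,1)$ and $(w,1)$. Using the invariant form $dz\wedge dw/(z-w)^2$, one sees that their fourth powers are $M_2$ and $M_{-2}$. So a flat module can be the direct sum of two non-flat ones.
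\end{remark}

\subsection{Log canonical singularities}\label{sub:lc}

A log canonical surface singularity is a finite quotient of a smooth point, of a simple elliptic singularity or of a cusp (\cite[\S9]{Kaw88}). In the first two cases it is quasi-homogeneous, so Theorem \ref{thm:main} applies. Cusps and their quotients are not quasi-homogeneous, and the exceptional curves of all their covers are rational, so our constructions say nothing about them. Eriksen and Gustavsen expect every reflexive module on a log canonical surface singularity to be flat (\cite{EG06}). We do not address that statement here. Together with Theorem \ref{thm:main}, it would say that the Atiyah property holds exactly for the singularities that are quasi-homogeneous or log canonical.

\end{document}
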